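# A short proof of the connectedness of affine Deligne–Lusztig varieties for unramified groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Nie's description of the connected components of affine Deligne–Lusztig varieties of parahoric level for unramified groups. The proof treats equal and mixed characteristic together. It has no case distinctions by Dynkin type, by the order of Frobenius, or by the size of the residue field, and it uses no earlier connectedness theorem.

## 1. Introduction

Let $F$ be a non-archimedean local field with residue field $\mathbb F_q$. Let $L$ be the completion of its maximal unramified extension, with Frobenius $\sigma$. Let $G$ be an unramified adjoint group that is simple over $F$, though not necessarily absolutely simple. For a dominant cocharacter $\mu$, an element $b\in G(L)$ and a standard $\sigma$-stable parahoric subgroup $P_K$, put
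$$X_K=\{gP_K\in G(L)/P_K : g^{-1}b\sigma(g)\in P_K\operatorname{Adm}(\mu)P_K\}.$$
We write $X=X_\emptyset$ at Iwahori level. Let $\eta:G(L)\to\pi_1(G)$ be the Kottwitz homomorphism, $\nu$ the dominant Newton point of $b$, and $\mu^\diamond$ the $\sigma$-average of $\mu$. The pair $(\mu,b)$ is *Hodge–Newton irreducible* if $X\ne\emptyset$ and every simple coroot has positive coefficient in $\mu^\diamond-\nu$.

**Theorem A** (Nie [N2, Theorem 0.2]). *If $(\mu,b)$ is Hodge–Newton irreducible, then $\eta$ induces a bijection from $\pi_0(X_K)$ onto a coset of $\pi_1(G)^\sigma$.*

The coset is $\pi_1(G)^\sigma$ itself if $b$ is chosen in its class with $\eta(b)=\eta(t^\mu)$.

**Previous work.** The hyperspecial case is due to Viehmann [V], Chen–Kisin–Viehmann [CKV] and Nie [N1]. The basic case is due to He–Zhou [HZ], and the split case to Chen–Nie [CN]. We know of two approaches to the general statement.

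- Nie's proof [N2] uses the main theorem of [CN], the reduction theorem of [HZ], and many lemmas from [CKV] and [N1]. It constructs explicit curves and computes their limits. It treats three types of $\sigma$-orbits of roots separately, and needs further arguments for $E_6$ and triality.
- Gleason–Lim–Xu [GLX] prove the statement for all reductive groups over $p$-adic fields. They use moduli of $p$-adic shtukas, kimberlites, unibranchness of local models, $p$-adic Hodge theory, and the connectedness of period domains [GL].

**What is new.** Our contribution is the proof, which needs only the standard facts listed in §2. It has three main ideas.

1. A dimension count in a Schubert cell (§3) shows that suitable curves exist, so their limits never have to be computed. We use it both to change the level and to handle the centralizer of $\nu$.
2. A majority argument, which comes down to $2q^d>q^d+1$, handles the simple reflections outside the finite Weyl group (§4).
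3. After these steps, points of the standard apartment are connected by walking across faces of alcoves (§5).

The first idea also gives the following statement, for which we know no reference.

**Theorem B.** *If $(\mu,b)$ is Hodge–Newton irreducible and $P_K$ is the standard hyperspecial subgroup, then every fibre of $X\to X_K$ is nonempty and connected.*

**Borrowed ideas.** Playing affineness against projectivity goes back, in this context, to [Gö] and [HZ]. There it is applied to Deligne–Lusztig strata rather than Schubert cells. The propagation step in Proposition 4.1 is modelled on the appendix of [N2], and Lemma 4.2 is a variant of [CN, Lemma 6.11]. The moves between weights in §5 resemble those of [CKV] and [N1]. Lemma 6.1 inverts the Lang map on a unipotent radical, as in [GHKR]. We prove all of these statements below.

## 2. Notation and standard facts

Let $\mathcal O$ be the ring of integers of $L$, $k$ its residue field, and $\varpi$ a uniformizer of $F$. Fix $T\subset B\subset G$ over $\mathcal O_F$. Put $\Lambda=X_*(T)$ and $V=\Lambda\otimes\mathbb R$. Let $Q$ be the coroot lattice, so $\pi_1(G)=\Lambda/Q$.

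The Iwahori–Weyl group is $\tilde W=\Lambda\rtimes W_0=W_a\rtimes\Omega$. The element $t^\lambda=\lambda(\varpi)$ acts on $V$ as translation by $\lambda$. The base alcove $\mathfrak a$ is given by $0<\alpha<1$ for all positive roots $\alpha$. Its Iwahori subgroup $I\subset G(\mathcal O)$ is the preimage of the opposite Borel subgroup.

Let $S$ be the set of simple reflections of $W_a$, let $S_0=S\cap W_0$, and let $S_1=S\setminus S_0$. The set $S_1$ is a single $\sigma$-orbit, with one element in each absolutely simple factor. The letter $K$ always denotes a $\sigma$-stable subset of $S$ generating a finite group $W_K$. We put $P_K=IW_KI$, and write ${}^K\tilde W$ for the set of shortest representatives of $W_K\backslash\tilde W$.

We work with perfect schemes over $k$ and describe them by their $k$-points. In equal characteristic, passing to the perfection does not change the topology. The flag variety $\mathrm{Fl}=G(L)/I$ is ind-projective, and its Schubert cells are affine spaces. The maps $G(L)\to G(L)/P_K$ have sections étale locally. See [PR], [Z], [BS]. The schemes $X_K$ are locally perfectly of finite type, so their connected components are open and closed.

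Write $\operatorname{inv}(gI,hI)=w$ if $g^{-1}h\in IwI$. Let $\phi=b\sigma$. This is a $k$-endomorphism of $\mathrm{Fl}$, and $\operatorname{inv}(\phi C,\phi D)=\sigma(\operatorname{inv}(C,D))$.

A *lower set* is a finite subset $A'\subset\tilde W$ that is closed downwards in the Bruhat order. It defines closed subsets
$$Z(A')=\{(C,D):\operatorname{inv}(C,D)\in A'\},\qquad X(A')=\{C:(C,\phi C)\in Z(A')\}.$$
Put $A=\operatorname{Adm}(\mu)$, the lower set generated by the $t^{\mu'}$ with $\mu'\in W_0\mu$. Then $X=X(A)$, and the preimage of $X_K$ in $\mathrm{Fl}$ is $X(W_KAW_K)$.

We use the following facts. The first three are elementary properties of the Bruhat decomposition.

**(F1)** Suppose $\ell(uv)=\ell(u)+\ell(v)$. Then $\operatorname{inv}(C,C'')=uv$ if and only if some $C'$ has $\operatorname{inv}(C,C')=u$ and $\operatorname{inv}(C',C'')=v$. This $C'$ is unique. Hence $G(L)$ is transitive on such triples.

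**(F2)** For a reflection $r\in W_a$, let $\mathbb P_r\cong\mathbb P^1$ be the curve through $I$ and $rI$ swept out by the corresponding affine root groups. For every $y\in\tilde W$ we have $y\mathbb P_r\subset (IyI\cup IyrI)/I$. If $yr<y$, then $y\mathbb P_r\setminus\{yrI\}\subset IyI/I$.

**(F3)** If the wall of a reflection $r$ does not separate $y\mathfrak a$ from $y'\mathfrak a$, then $y^{-1}y'<y^{-1}ry'$.

**(F4)** (Lusztig, He; see [GH, §3.2].) Every element of $G(L)$ is $\sigma$-conjugate under $P_K$ to an element of $IxI$ with $x\in{}^K\tilde W$.

**(F5)** ([Ko, §§5–6]; see also [H1, §3].) Let $M$ be the centralizer of $\nu$. The class of $b$ contains a lift $\dot\tau$ of an element $\tau$ that has length zero in the Iwahori–Weyl group of $M$ and has Newton vector $\nu$. By Lang's theorem, every element of $I_M\tau I_M$ is $\sigma$-conjugate to $\dot\tau$ under $I_M=I\cap M(L)$.

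Let $\mathrm{Wt}\subset\Lambda$ be the set of weights of the irreducible representation of the complex dual group with highest weight $\mu$. If $\lambda\in\mathrm{Wt}$ and $\langle\gamma,\lambda\rangle>0$ for a root $\gamma$, then $\lambda-\gamma^\vee\in\mathrm{Wt}$. Every weight is reached from $\mu$ by successively subtracting simple coroots within $\mathrm{Wt}$.

The next lemma is well known; compare [Ha] and [H2, §6].

**Lemma 2.1.**

(a) *Let $s\in S$. If $A$ meets a double coset $\{w,sw,ws,sws\}$, then it contains all its elements except possibly the longest.*

(b) *$W_KAW_K=W_KA$. Hence $W_KAW_K\cap{}^K\tilde W\subset A$.*

(c) *If $w\in A$, then $w(0)\in\mathrm{Wt}$. If $\lambda\in\mathrm{Wt}$, then $t^\lambda\in A$.*

*Proof.* Let $w\le y=t^{\mu'}$ with $\mu'\in W_0\mu$. Then $y'=sys$ lies in $A$. We have $ws\le y$ or $ws\le ys=sy'$. In the second case, $ws\le y'$ or $sws\le y'$. Thus $As\subset A\cup sA$, and by symmetry
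$$A\cup As=A\cup sA.$$
This gives (b). It also shows that $A\cup As$ is a union of double cosets. If an element $u$ of this set is not in $A$, then $su,us\in A$, so $su<u$ and $us<u$. This gives (a).

The closure relations in the affine Grassmannian give the first part of (c), and the second part for dominant $\lambda$. The rest follows from (a), since $\ell(st^\lambda s)=\ell(t^\lambda)$. ∎

## 3. A dimension count

In this section $G$ may be any unramified reductive group, $b$ any element, and $A'$ any lower set.

**Lemma 3.1.** *Let $C_0\in\mathrm{Fl}$ and $C\in X(A')$. Put*
$$x=\operatorname{inv}(C_0,\phi C_0),\qquad z=\operatorname{inv}(C_0,C),\qquad w=\operatorname{inv}(C,\phi C),$$
*and let $E=\{D:\operatorname{inv}(C_0,D)=z\}$. Assume that $\ell(z^{-1}x)=\ell(z)+\ell(x)$. Assume also that the connected component of $C$ in $X(A')\cap\overline E$ is contained in $E$. Then:*

(i) *$w=z^{-1}x\sigma(z)$ and $\ell(w)=\ell(x)$;*

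(ii) *$wr\notin A'$ for every reflection $r$ with $\sigma(z)r<\sigma(z)$.*

*Proof.* The component in question is projective and $E$ is affine. So $C$ is isolated in $X(A')\cap E$. Let $E'=\phi E$, the cell of points in position $\sigma(z)$ from $\phi C_0$. We claim that
$$\phi C\ \text{ is isolated in }\ \Theta=\{D\in E':\operatorname{inv}(C,D)\in A'\}.\tag{1}$$

Suppose instead that $\phi C$ lies on an irreducible curve $\Gamma\subset\Theta$. Let $H$ be the intersection of the Iwahori subgroups fixing $C_0$ and $\phi C_0$. It is connected, and it preserves $E$, $E'$ and $Z(A')$. By (F1) and the length assumption, it is transitive on $E$. So the closure of $H\cdot(\{C\}\times\Gamma)$ in $E\times E'$ is an irreducible subvariety of $Z(A')$, of dimension at least $\ell(z)+1$, that contains $(C,\phi C)$.

Since $E'$ is an affine space of dimension $\ell(z)$, the graph of $\phi$ is cut out in $E\times E'$ by $\ell(z)$ equations. By Krull's theorem, $C$ is not isolated in $X(A')\cap E$. This contradiction proves (1).

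(i) Write $w=\varepsilon s_1\cdots s_n$ with $\varepsilon\in\Omega$ and $n=\ell(w)$. Let $D_0,\dots,D_n=\phi C$ be the gallery with $\operatorname{inv}(C,D_0)=\varepsilon$ and $\operatorname{inv}(D_{i-1},D_i)=s_i$. The projective line of type $s_i$ through $D_{i-1}$ and $D_i$ has a unique point $D_i^*$ nearest to $\phi C_0$. By (F1), the common stabilizer $H_i$ of $\phi C_0$ and $D_i^*$ is transitive on the other points of this line.

Suppose $D_i\ne D_i^*$. For $h\in H_i$, the gallery
$$D_0,\dots,D_{i-1},hD_i,\dots,hD_n$$
shows that $\operatorname{inv}(C,h\phi C)\le w$. So the orbit $H_i\phi C$ lies in $\Theta$. This orbit is infinite, because by (F1) the point $hD_n$ determines $hD_i$ whenever $hD_i\ne D_{i-1}$. This contradicts (1).

Thus $D_i=D_i^*$ for all $i$. Each step of the gallery therefore multiplies the position relative to $\phi C_0$ by $s_i$, and lowers its length by one. Since $\operatorname{inv}(\phi C_0,C)=x^{-1}z$, we obtain
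$$\sigma(z)=x^{-1}zw,\qquad \ell(z)=\ell(x)+\ell(z)-\ell(w).$$

(ii) By (i), lengths add in $x^{-1}z=\sigma(z)w^{-1}$. By (F1), there is $g\in G(L)$ with
$$(\phi C_0,\ \phi C,\ C)=(g\sigma(z)^{-1}I,\ gI,\ gw^{-1}I).$$
Suppose $\sigma(z)r<\sigma(z)$ and $wr\in A'$. By (F2), $g(\mathbb P_r\setminus\{rI\})$ is a curve in $\Theta$ through $\phi C$. This contradicts (1). ∎

## 4. Changing the level

From now on we assume the hypotheses of Theorem A.

**Proposition 4.1.** *Every fibre of $X\to X_K$ contains a point $C_0$ with $x=\operatorname{inv}(C_0,\phi C_0)\in{}^K\tilde W$. If every $\sigma$-orbit in $K$ contains an $s$ with $sx\in A$, then this fibre is connected.*

*Proof.* The first statement follows from (F4) and Lemma 2.1(b).

Call a pair $(w,v)\in A\times W_K$ *blocked* if $wr\notin A$ for every reflection $r$ with $vr<v$. We claim that, for $s\in K$ with $vs<v$,
$$(w,v)\text{ blocked}\ \Longrightarrow\ (sws,vs)\text{ blocked and }\ell(sws)=\ell(w).\tag{2}$$
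Since $ws\notin A$, Lemma 2.1(a) gives $sws\in A$ and $\ell(sws)=\ell(w)$. Let $r$ be a reflection with $vsr<vs$. Then $r\ne s$, so for every $y$ we have $ysr<ys$ if and only if $y(srs)<y$.

Taking $y=v$ gives $wsrs\notin A$, and hence $wsrs>w$. Taking $y=w$ then gives $wsr>ws$, and hence $wsr\notin A$. So two elements of the double coset of $wsr$ lie outside $A$. By Lemma 2.1(a), $swsr\notin A$. This proves (2).

Now take any connected component of the fibre. Choose $C$ in it with $z=\operatorname{inv}(C_0,C)\in W_K$ of minimal length. By Lemma 3.1, the pair $(w,\sigma(z))$ is blocked, where $w=z^{-1}x\sigma(z)$ has length $\ell(x)$.

Apply (2) repeatedly along a reduced word for $\sigma(z)$, from the right. We end at the pair $(\sigma(z)z^{-1}x,1)$, whose first entry has length $\ell(x)$. Since $x\in{}^K\tilde W$, this forces $\sigma(z)=z$. If the word begins with $s$, the preceding pair is $(sxs,s)$, so $sx\notin A$.

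Thus the left descent set of $z$ is $\sigma$-stable, and $sx\notin A$ for each of its elements. By hypothesis it is empty. So $z=1$, and the component contains $C_0$. ∎

Hodge–Newton irreducibility enters only through the next lemma.

**Lemma 4.2.** *Let $C_0\in X$ with $x=\operatorname{inv}(C_0,\phi C_0)\in{}^{S_0}\tilde W$. Then every $\sigma$-orbit in $S$ contains an $s$ with $sx\in A$.*

*Proof.* First consider the orbit $S_1$. If $\ell(x)>0$, any left descent of $x$ lies in $S_1$ and will do. If $\ell(x)=0$, let $s$ be a left descent of $t^\mu\in{}^{S_0}\tilde W$; one exists because $\mu\ne0$. Then $s\in S_1$ and $sx\le t^\mu$.

Now let $O\subset S_0$ be an orbit, and suppose $sx\notin A$ for all $s\in O$. Put $J=S_0\setminus O$. Consider any $y=t^\lambda u\in A\cap{}^{S_0}\tilde W$ with $y\ge x$ and $u\in W_0$. By Lemma 2.1(c), $u^{-1}y=t^{u^{-1}\lambda}$ lies in $A$. If some $s\in O$ satisfied $s\le u$, we would have $sx\le sy\le u^{-1}y$, a contradiction. Hence $u\in W_J$.

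Choose $\mu'\in W_0\mu$ with $x\le t^{\mu'}$, and let $y$ be the shortest element of $W_0t^{\mu'}$. Then $x\le y$ and $y\in A$. Also $y(0)=\mu$, because $y\mathfrak a$ lies in the dominant chamber. By the chain property [BB, §2.5], there is an increasing chain from $x$ to $y$ in ${}^{S_0}\tilde W$ whose consecutive terms differ by reflections. By the previous paragraph, these reflections have linear parts in $W_J$. Therefore $x=t^\lambda u$, where $\lambda$ is dominant, $u\in W_J$, and $\mu-\lambda$ is a combination of coroots of $J$.

Let $\chi$ be the sum of the positive roots outside the root subsystem of $J$. It is nonzero, dominant, and fixed by $\sigma$ and $W_J$. Let $\mathcal V$ be the Weyl module of lowest weight $-\chi$, which is defined over $\mathcal O_F$. Write $C_0=gI$ and $h=g^{-1}b\sigma(g)\in IxI$.

The operator $\varpi^{\langle\chi,\lambda\rangle}h\sigma$ preserves $\mathcal V_{\mathcal O}$. Modulo $\varpi$ it maps the lowest weight line onto itself, because $I$, $u$, $\sigma$ and $\varpi^{\langle\chi,\lambda\rangle}t^\lambda$ all do. So its smallest slope is zero. The smallest slope of $h\sigma$ is $-\langle\chi,\nu\rangle$. Hence
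$$\langle\chi,\nu\rangle=\langle\chi,\lambda\rangle=\langle\chi,\mu^\diamond\rangle,$$
which contradicts Hodge–Newton irreducibility. ∎

Proposition 4.1 and Lemma 4.2 prove **Theorem B**. For $K=S_1$ we prove a weaker statement.

**Proposition 4.3.** *Every fibre of $X\to X_{S_1}$ lies in a single connected component of $X$.*

*Proof.* **Step 1: the fibres.** Index the absolutely simple factors by $i\in\mathbb Z/d$, so that $\sigma$ sends $i-1$ to $i$. Then $A=\prod A_i$ and $S_1=\{s_i\}$. Identify $P_{S_1}/I$ with $(\mathbb P^1)^d$ so that $\sigma(l)_i=l_{i-1}^{(q)}$. For $v=gP_{S_1}\in X_{S_1}$, write $g^{-1}b\sigma(g)=(h_i)$ and put
$$Z_i=\{(l,l')\in\mathbb P^1\times\mathbb P^1:\operatorname{inv}(l,h_il')\in A_i\}.$$

To describe $Z_i$ up to $\mathrm{PGL}_2(k)\times\mathrm{PGL}_2(k)$, we may assume that $h_i$ lifts the shortest element $y$ of its $s_i$-double coset. Lemma 2.1(a) leaves three possibilities.

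- The double coset lies in $A_i$. Then $Z_i=\mathbb P^1\times\mathbb P^1$.
- It has four elements, of which only the longest is missing from $A_i$. Then $Z_i$ is the union of a horizontal and a vertical line.
- It has two elements, and only $y$ lies in $A_i$. Then $y$ fixes the affine root of $s_i$, and $Z_i$ is the graph of the linear automorphism induced by $h_i$.

In each case $Z_i=\{(l,l'):m_il'\subset l\}$ for a $2\times2$ matrix $m_i$, of rank $0$, $1$ or $2$ respectively. This matrix is unique up to a scalar.

Let $f$ be the $q$-linear operator on $\bigoplus_{i\in\mathbb Z/d}k^2$ that maps summand $i-1$ to summand $i$ by $e\mapsto m_ie^{(q)}$. The fibre over $v$ is the set of families of lines $(l_i)$ with $f(l_{i-1})\subset l_i$ for all $i$.

Call a point $C=(l_i)$ of the fibre *degenerate* if $f(l_{i-1})=0$ for some $i$. This says that $Z_i$ contains $\mathbb P^1\times\{l_{i-1}^{(q)}\}$. Equivalently, $s_i\operatorname{inv}(C,\phi C)\in A$.

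**Step 2: masses.** Split $f$ into its bijective and nilpotent parts. The bijective part has the same dimension $\rho$ in every summand. We give each fibre total mass $q^d+1$, as follows.

- If $\rho=2$, the fibre consists of $q^d+1$ points, none degenerate. Give each mass $1$.
- If $\rho=1$, the fibre consists of two points, the bijective part and the nilpotent part. Only the second is degenerate. Give them masses $1$ and $q^d$ respectively.
- If $\rho=0$, every point is degenerate, so the fibre is connected by Proposition 4.1. Give it mass $q^d+1$.

When $\rho>0$, the map $(l_i)\mapsto l_0$ identifies the fibre with the zeros of the binary form $\det(e,f^de)$, and the masses are the multiplicities. Indeed, in a suitable basis this form is proportional to $e_1e_2^{q^d}-e_1^{q^d}e_2$ or to $e_1^{q^d}e_2$.

For a component $Y$ of $X$, let $n_Y(v)$ be the mass of the part of the fibre over $v$ that lies in $Y$. We claim that $n_Y$ is locally constant on $X_{S_1}$.

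If $\rho=0$ at $v$, the fibre lies in $Y$ or in its complement. The same then holds for nearby fibres, because $X\to X_{S_1}$ is a closed map.

If $\rho>0$ at $v$, choose $g$ algebraically on an étale neighbourhood $U$ of $v$. Shrink $U$ so that no $Z_i$ is all of $\mathbb P^1\times\mathbb P^1$. Consider the pairs $(v',[m])\in U\times\mathbb P^3$ for which the curve $\{ml'\subset l\}$ lies in $Z_i(v')$. They form a closed set, since these curves form a flat family over $\mathbb P^3$. This set projects bijectively to $U$. A proper bijection of perfect varieties is a universal homeomorphism, hence an isomorphism [BS, Lemma 3.8].

So, after shrinking $U$ again, the entries of the $m_i$ are regular functions and $\rho>0$ on $U$. The form $\det(e,f^de)$ then defines a divisor in the ordinary projective line over $U$, finite and locally free over $U$. The map $(l_i)\mapsto l_0$ is a homeomorphism from $X\times_{X_{S_1}}U$ onto this divisor. Thus $Y$ defines an open and closed subscheme of the divisor. Its degree $n_Y$ is locally constant, as claimed.

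**Step 3: majority.** By Theorem B and Proposition 4.1, every component $Y$ contains a point $C_0$ with $\operatorname{inv}(C_0,\phi C_0)\in{}^{S_0}\tilde W$. By Lemma 4.2, this point is degenerate. Hence $n_Y\ge q^d$ at its image, and therefore on the whole image of $Y$. If two components met the same fibre, we would have $2q^d\le q^d+1$, which is false. ∎

The maps $X\to X_K$ are closed and surjective. Theorem B and Proposition 4.3 therefore give:

**Corollary 4.4.** *For $K\in\{S_0,S_1\}$, the map $\pi_0(X)\to\pi_0(X_K)$ is bijective.*

## 5. Connecting the points of the apartment

Let $M$ be the centralizer of $\nu$. We write $Q_M$, $W_{a,M}$, $\tilde W_M$, $\ell_M$ and $\mathfrak a_M\supset\mathfrak a$ for the objects attached to $M$. Replacing $b$ by a $\sigma$-conjugate only translates $X$, so we assume $b=\dot\tau$ as in (F5). Put
$$\mathcal D=\{c\in\tilde W:c\mathfrak a\subset\mathfrak a_M\}.$$
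This set is stable under $\sigma$ and under left multiplication by $\tau$.

**Proposition 5.1.** *Fix $\omega\in\Lambda/Q$. The points $cI\in X$ with $c\in\mathcal D$ and $\eta(c)=\omega$ all lie in one component of $X$.*

We first prove two lemmas about root systems. We write $\lambda^\diamond$ for the $\sigma$-average of $\lambda\in V$.

**Lemma 5.2.** *Let $\gamma$ be a root whose $\sigma$-orbit has $m$ elements $\gamma_i=\sigma^i\gamma$, $i\in\mathbb Z/m$.*

(a) *We have $\langle\gamma,\gamma^{\vee\diamond}\rangle>0$. Every coroot with average $\gamma^{\vee\diamond}$ is one of the $\gamma_i^\vee$.*

(b) *For $i\ne j$ we have $\langle\gamma_i,\gamma_j^\vee\rangle\le0$, with equality unless $2(i-j)=0$ in $\mathbb Z/m$.*

*Proof.* Averaging is an orthogonal projection for an invariant inner product, and it preserves height. This gives the first assertion.

Distinct coroots of equal height have non-positive inner product, since otherwise their difference would be a coroot of height zero. This gives the inequality in (b). If $\beta^{\vee\diamond}=\gamma^{\vee\diamond}$, then $\langle\beta,\gamma_i^\vee\rangle>0$ for some $i$, and so $\beta=\gamma_i$.

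Finally, $2+\sum_{i\ne0}\langle\gamma,\gamma_i^\vee\rangle>0$ by (a). So at most one term of the sum is nonzero. The terms for $i$ and $-i$ are equal, which completes (b). ∎

Call $\lambda,\lambda'\in\mathrm{Wt}$ *linked* if there are distinct roots $\gamma,\gamma'$ in one $\sigma$-orbit with
$$\lambda'=\lambda+\gamma^\vee-\gamma'^\vee,\qquad \lambda+\gamma^\vee\in\mathrm{Wt},\qquad\lambda-\gamma'^\vee\in\mathrm{Wt}.$$
This relation is symmetric and $W_0^\sigma$-invariant.

**Lemma 5.3.** *Any two weights with the same average $\zeta$ are joined by a chain of links.*

*Proof.* We argue as in Newman's diamond lemma. After conjugating by $W_0^\sigma$, assume that $\zeta$ is dominant. For $\psi\in\mathrm{Wt}$ write
$$\psi^\diamond-\zeta=\sum_O e_O(\psi)\,\alpha_O^{\vee\diamond},\qquad e_O(\psi)\in\mathbb Z.$$
Here $O$ runs over the $\sigma$-orbits of simple roots, and $\alpha_O\in O$. Let $\Sigma$ be the set of weights with all $e_O\ge0$. A *step* is a move $\psi\to\psi-\alpha^\vee$ within $\Sigma$, with $\alpha$ simple. Call $\psi$ *terminal* if $\psi^\diamond=\zeta$.

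Call $\alpha\in O$ *active* at $\psi\in\Sigma$ if $e_O(\psi)>0$ and $\langle\alpha,\psi\rangle>0$. An active root gives a step. Every non-terminal $\psi\in\Sigma$ has an active root. Indeed, by positive definiteness some $O$ has $e_O(\psi)>0$ and $\langle\alpha_O,\psi^\diamond-\zeta\rangle>0$. Then $\langle\alpha_O,\psi^\diamond\rangle>0$, so some root in $O$ is active.

We show by induction on $\sum_O e_O(\psi)$ that the terminal weights reachable from $\psi$ lie in a single class under links. The case $\psi=\mu$ proves the lemma.

Let $\alpha$ be active at $\psi$, and let $\psi\to\psi-\beta^\vee$ be another step. It suffices to show that $\psi-\alpha^\vee$ and $\psi-\beta^\vee$ lead to the same class. Since $\langle\alpha,\psi-\beta^\vee\rangle>0$, the element $\psi-\alpha^\vee-\beta^\vee$ is a weight. It is a common successor, and we are done, unless $\alpha$ and $\beta$ lie in one orbit $O$ with $e_O(\psi)=1$. In that case, if some root outside $O$ is active at $\psi$, we compare both steps with the step it gives. So assume that no root outside $O$ is active at $\psi$.

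Descend from $\psi-\alpha^\vee$ by active roots. Every weight reached has the form $\psi-\gamma^\vee$ with $\gamma^\vee$ a positive coroot. Indeed, let $\alpha'$ be active at $\psi-\gamma^\vee$. Then $\alpha'\notin O$, so $\langle\alpha',\psi\rangle\le0$. Thus $\langle\alpha',\gamma^\vee\rangle<0$, and $\gamma^\vee+\alpha'^\vee$ is again a coroot. The same argument applies starting from $\psi-\beta^\vee$.

We reach terminal weights $\psi-\gamma^\vee$ and $\psi-\gamma'^\vee$. By Lemma 5.2(a), $\gamma$ and $\gamma'$ lie in one orbit, and
$$\langle\gamma,\psi^\diamond\rangle=\langle\gamma,\zeta\rangle+\langle\gamma,\gamma^{\vee\diamond}\rangle>0.$$
So some $\gamma''$ in this orbit has $\langle\gamma'',\psi\rangle>0$, and $\psi-\gamma''^\vee$ is a weight. If $\gamma''\ne\gamma$, then $\langle\gamma'',\psi-\gamma^\vee\rangle>0$ by Lemma 5.2(b), so $\psi-\gamma^\vee-\gamma''^\vee$ is also a weight. Hence $\psi-\gamma^\vee$ is equal or linked to $\psi-\gamma''^\vee$. The same holds for $\psi-\gamma'^\vee$. ∎

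*Proof of Proposition 5.1.* **Step 1: folding.** For $y\in\tilde W$, let $\bar y$ be the unique element of $\mathcal D\cap W_{a,M}y$. Then
$$\bar y^{-1}\overline{y'}\le y^{-1}y'.\tag{3}$$
To see this, translate by $W_{a,M}$ so that $y\in\mathcal D$. Then repeatedly reflect $y'$ in a wall of $\mathfrak a_M$ that separates $y'\mathfrak a$ from $\mathfrak a_M$, and use (F3).

Call $y$ *good* if $y^{-1}u\sigma(y)\in A$ for some $u\in W_{a,M}\tau$. We have $\overline{u\sigma(y)}=\tau\sigma(\bar y)$, so (3) then gives $\bar yI\in X$. Write $[y]$ for the component of this point. By (3) and Corollary 4.4,
$$[y]=[y']\quad\text{if $y,y'$ are good and }y^{-1}y'\in W_{S_0}\cup W_{S_1}.\tag{4}$$

**Step 2: walking in $V^\sigma$.** The alcoves meeting $V^\sigma$ are the $y\mathfrak a$ with $y\in W_a^\sigma$; call them *rational*. The walls cut out hyperplanes in $V^\sigma$. Call a point of $V^\sigma$ *general* if it lies on at most one of these hyperplanes.

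The codimension-one faces of $\mathfrak a\cap V^\sigma$ correspond to the $\sigma$-orbits in $S$, and each orbit lies in $S_0$ or equals $S_1$. So, for a general point $p$ in the closure of a rational alcove $y\mathfrak a$,
$$y^{-1}\operatorname{Stab}_{W_a}(p)\,y\subset W_K\quad\text{for some }K\in\{S_0,S_1\}.\tag{5}$$
Any two rational alcoves are joined by a segment of general points. By (5), consecutive alcoves $y\mathfrak a$, $y'\mathfrak a$ along it satisfy $y^{-1}y'\in W_{S_0}\cup W_{S_1}$.

Say that $\lambda\in\mathrm{Wt}$ *belongs to* $\xi\in\omega$ if
$$\lambda\equiv\tau(0)+\sigma\xi-\xi\pmod{Q_M}.$$
In this case $t^\xi c$ is good whenever $c^{-1}t^\lambda\sigma(c)\in A$: take $u=t^{\xi+\lambda-\sigma\xi}$. In particular, $t^\xi y$ is good for all $y\in W_a^\sigma$, by Lemma 2.1(c). Walking along a segment and using (4), we get $[t^\xi y]=[t^\xi]$.

If $\lambda$ belongs to both $\xi$ and $\xi'$, then $\xi-\xi'\in Q^\sigma+Q_M$. This holds because $\sigma$ permutes the simple coroots and preserves the subset spanning $Q_M$. Hence the component
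$$Y(\lambda):=[t^\xi]$$
is well defined, and it depends only on $\lambda$ modulo $Q_M$. It is defined on the intersection $\mathcal L$ of $\mathrm{Wt}$ with one coset of $(\sigma-1)Q+Q_M$.

Let $c\in t^\xi W_0$ be as in the proposition. By Lemma 2.1(c), $\lambda=\tau(\sigma\xi)-\xi$ is a weight. It belongs to $\xi$, and $[c]=Y(\lambda)$ by (4). So it remains to show that $Y(\lambda)$ is constant on $\mathcal L$.

**Step 3: linked weights give the same component.** Let $\lambda,\lambda'\in\mathcal L$ be linked. In the notation of Lemma 5.2, write $\lambda'=\lambda+\gamma_0^\vee-\gamma_n^\vee$. After exchanging $\lambda$ and $\lambda'$ if necessary, we have $1\le n\le m/2$. Then $\gamma_0,\dots,\gamma_{n-1}$ are mutually orthogonal. Put
$$u=s_{\gamma_0}\cdots s_{\gamma_{n-1}},\qquad\delta=\gamma_0^\vee+\dots+\gamma_{n-1}^\vee.$$
Choose $\xi$ to which $\lambda$ belongs. Then $\lambda'$ belongs to $\xi-\delta$.

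We claim that $t^\xi uy$ is good for every rational alcove $y\mathfrak a$ in the strip $0<\gamma_0<1$.

We use the following observation. Let $\beta$ be a root, $\psi\in\Lambda$, and $c,e\in\tilde W$, with $0<\beta<1$ on $e\mathfrak a$. One of the walls $\beta=0$, $\beta=1$ does not separate $e\mathfrak a$ from $t^{-\psi}c\mathfrak a$. So by (F3),
$$c^{-1}t^\psi s_\beta e\in A\ \text{ and }\ c^{-1}t^{\psi+\beta^\vee}s_\beta e\in A\quad\Longrightarrow\quad c^{-1}t^\psi e\in A.\tag{6}$$

Take $c=uy$. Then $\sigma(c)=s_{\gamma_n}s_{\gamma_0}c$. We have $-1<\gamma_0<0$ on $c\mathfrak a$, and $-1<\gamma_n<0$ on $\sigma(c)\mathfrak a$. For $\psi\in\{\lambda,\lambda-\gamma_n^\vee\}$, both $\psi$ and $\psi+\gamma_0^\vee$ are weights. So (6), with $\beta=\gamma_0$ and $e=s_{\gamma_0}c$, gives $c^{-1}t^\psi s_{\gamma_0}c\in A$ for both values of $\psi$. Now (6), with $\beta=-\gamma_n$, $e=\sigma(c)$ and $\psi=\lambda$, gives $c^{-1}t^\lambda\sigma(c)\in A$. This proves the claim.

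For $j=0,1$, choose a general point $p_j$ with $\gamma_0(p_j)=j$. Choose a rational alcove $y_j\mathfrak a$ in the strip whose closure contains $p_j$. The element $u$ fixes $p_0$, and $t^\delta u$ fixes $p_1$. Using (4), (5) and a walk inside the strip, we find
$$Y(\lambda)=[t^\xi y_0]=[t^\xi uy_0]=[t^\xi uy_1]=[t^{\xi-\delta}y_1]=Y(\lambda').$$

**Step 4: equalizing averages.** Let $\lambda,\lambda'\in\mathcal L$. Then
$$\lambda^\diamond-\lambda'^\diamond=\sum_O k_O\,\alpha_O^{\vee\diamond},\qquad k_O\in\mathbb Z,$$
where $O$ runs over the orbits of simple roots of $M$. Suppose this is nonzero. After exchanging $\lambda$ and $\lambda'$ if necessary, positive definiteness gives an $O$ with $k_O>0$ and $\langle\alpha_O,\lambda^\diamond-\lambda'^\diamond\rangle>0$.

Then some $\alpha\in O$ has $\langle\alpha,\lambda\rangle>0$ or $\langle\alpha,\lambda'\rangle<0$. Accordingly, replace $\lambda$ by the weight $\lambda-\alpha^\vee$, or $\lambda'$ by the weight $\lambda'+\alpha^\vee$. This lowers $\sum|k_O|$ and changes neither $Y(\lambda)$ nor $Y(\lambda')$.

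So we may assume $\lambda^\diamond=\lambda'^\diamond$. Links preserve $\mathcal L$, so Lemma 5.3 and Step 3 give $Y(\lambda)=Y(\lambda')$. ∎

## 6. Proof of Theorem A

Let $MN$ be the standard parabolic subgroup with Levi factor $M$. Put
$$M^0=I_MW_{a,M}I_M,\qquad J^0=\{j\in M^0:j^{-1}b\sigma(j)=b\}.$$
The group $J^0$ acts on $X$ and preserves $\eta$. For $m\in I_MzI_M$ with $z\in W_{a,M}$, write $|m|=\ell_M(z)$.

**Lemma 6.1.** *Every component of $X$ contains a point $mcI$ with $m\in M^0$ and $c\in\mathcal D$.*

*Proof.* By the Iwasawa decomposition, a point of $X$ has the form $nC$, where $n\in N(L)$ and $C=mcI$ is as in the statement. Put $\varphi(n)=b\sigma(n)b^{-1}$ and $u=n^{-1}\varphi(n)$. Then $(C,u\phi C)\in Z(A)$.

Let $\theta\in\Lambda$ be a positive multiple of $\nu$. For $a\in k^\times$ with Teichmüller lift $[a]$, put
$$u_a=\theta([a])\,u\,\theta([a])^{-1}.$$
This family extends to $\mathbb A^1$ with $u_0=1$. The element $\theta([a])\in T(\mathcal O)$ is central in $M$, so it fixes $C$ and $\phi C$. Hence $(C,u_a\phi C)\in Z(A)$ for $a\ne0$, and for $a=0$ by closedness.

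The roots of $N$ are positive on $\nu$, so the powers of $\varphi$ contract $N(L)$. Thus the product
$$n_a^{-1}=u_a\,\varphi(u_a)\,\varphi^2(u_a)\cdots$$
converges $\varpi$-adically, uniformly in $a$. It defines a morphism from $\mathbb A^1$ to the loop group of $N$, with $n_a^{-1}\varphi(n_a)=u_a$, $n_1=n$ and $n_0=1$. So $a\mapsto n_aC$ joins $nC$ to $C$ inside $X$. ∎

**Lemma 6.2.** *Let $A'$ be a lower set. Let $mcI\in X(A')$, with $c\in\mathcal D$, $m\in I_MzI_M$ and $z\in W_{a,M}$.*

(a) *The component of $mcI$ in $X(A')$ contains a point $jcI$ with $j\in J^0$ and $|j|\le|m|$.*

(b) *Suppose that $m\in J^0$, and that $z$ has a right descent $s$ in $W_{a,M}$ with $c^{-1}\tau\sigma(sc)\in A'$. Then we can take $|j|<|m|$.*

*Proof.* By (F3), the set $A'_c=\{u\in\tilde W_M:c^{-1}u\sigma(c)\in A'\}$ is a lower set for $M$. Both $c^{-1}I_Mc$ and $\sigma(c)^{-1}I_M\sigma(c)$ lie in $I$. So $gI_M\mapsto gcI$ is a morphism from $M(L)/I_M$ to $\mathrm{Fl}$, and the preimage of $X(A')$ is the variety $X^M(A'_c)$ attached to $M$.

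In the component of $mI_M$ in $X^M(A'_c)$, choose $jI_M$ with $|j|$ minimal. Apply Lemma 3.1 to $M$, with $C_0=I_M$ and $x=\tau$. The length condition holds because $\ell_M(\tau)=0$. By part (i), $\operatorname{inv}(jI_M,\phi(jI_M))$ has length zero and lies in $W_{a,M}\tau$, so it equals $\tau$. By (F5), we may take $j\in J^0$. This proves (a).

In case (b), if $|m|$ were already minimal, Lemma 3.1(ii) would give $\tau\sigma(s)\notin A'_c$. This is contrary to the assumption. ∎

*Proof of Theorem A.* For $gI\in X$ we have $(\sigma-1)\eta(g)=\eta(t^\mu)-\eta(b)$. Right multiplication by $\Omega^\sigma\cong\pi_1(G)^\sigma$ preserves $X$. Hence $\eta(X)$ is a coset of $\pi_1(G)^\sigma$. Since $X\to X_K$ is surjective, it remains to show that each $\omega\in\eta(X)$ is attained by only one component of $X$.

Let $Y$ be a component with $\eta(Y)=\omega$. By Lemmas 6.1 and 6.2(a), it contains a point $jcI$ with $j\in J^0$ and $c\in\mathcal D$. Then $cI\in X$. So $Y=jY_0$, where $Y_0$ is the component given by Proposition 5.1.

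Choose $j\in J^0$ with $Y=jY_0$ and $|j|$ minimal. If $|j|=0$, then $j\in I_M$ fixes $cI$, and $Y=Y_0$.

Suppose $|j|>0$. Write $j\in I_MzI_M$, and let $s$ be a right descent of $z$ in $W_{a,M}$. We claim that there are $c\in\mathcal D$ and $K\in\{S_0,S_1\}$ with
$$cI\in Y_0\qquad\text{and}\qquad c^{-1}sc\in W_K.$$

Choose $\xi\in\omega$ to which some weight belongs. Let $\varepsilon\in W_{a,M}t^\xi$ be the element with $\ell_M(\varepsilon)=0$. Then $\varepsilon^{-1}s\varepsilon$ is the reflection in a wall of $\mathfrak a_M$. The set $\mathfrak a_M\cap V^\sigma$ is a product of open simplices and a vector space. Its codimension-one faces correspond to the $\sigma$-orbits of walls of $\mathfrak a_M$. So the wall of $\varepsilon^{-1}s\varepsilon$ contains a general point in the closure of some rational alcove $y\mathfrak a\subset\mathfrak a_M$. Put $c=\varepsilon y=\overline{t^\xi y}$. Then $cI\in Y_0$ because $t^\xi y$ is good, and (5) gives the second condition.

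Now
$$c^{-1}\tau\sigma(sc)=c^{-1}\tau\sigma(c)\cdot\sigma(c^{-1}sc)\in AW_K.$$
Apply Lemma 6.2(b) to $jcI$, with $A'=W_KAW_K$. We obtain $j'\in J^0$ with $|j'|<|j|$ such that $jcI$ and $j'cI$ map to the same component of $X_K$. Both points lie in $X$. By Corollary 4.4, $j'Y_0=jY_0=Y$, which contradicts the minimality of $|j|$.

Hence $Y=Y_0$. ∎
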